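\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\one}{\mathbf{1}}

\title{\bf Competition Yields the Full-Information Decision\\ at Every Misreporting Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two oppositely biased senders observe a state and can misreport it, at a cost, to a receiver who takes a binary decision. Sanesi and Vaccari (2026) argue that, in a selected equilibrium, the second sender benefits the receiver if his misreporting cost is high enough. We show that no cost threshold is needed. In every equilibrium in which the receiver's action is a monotone function of the reports, she obtains her full-information payoff, whatever the costs, the biases, and the prior. The proof also shows that the adversarial equilibrium used in earlier work does not exist. If the receiver may randomize when indifferent, a simple pooling equilibrium can take its place, and it too beats the monopoly benchmark at every cost. Without monotonicity, competition can be worse than monopoly by an arbitrarily large factor.
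\end{abstract}

\tableofcontents

\section{Introduction}

A reader, a judge, or a regulator who doubts one interested source can consult its opponent. When the sources cannot lie, this is enough for a correct decision, because one of them always gains from producing the facts \citep{MR86}. When they can lie cheaply, each may answer an exaggeration with a larger one, and the decision maker may learn little from the exchange. How costly must lying be for a second source to help?

\citet{SV26} pose this question for a receiver with two actions and senders whose costs grow with the size of a lie. They compare the least informative equilibrium under monopoly with the \emph{adversarial equilibrium} of \citet{V23a} under competition. Their main welfare result (Proposition~11 and Corollary~4) states that competition is better once the second sender's cost parameter exceeds an unspecified threshold, and that the receiver's loss vanishes as this parameter tends to infinity. They also obtain the ranking in symmetric environments and some variants of them.

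Our main result removes the threshold and replaces the limit by an equality. For all positive misreporting costs, all opposed biases, and all priors with full support, the receiver takes her full-information action in \emph{every} equilibrium in which that action is a monotone function of the reports (Proposition~\ref{prop:main}). The senders may use arbitrary mixed strategies, and costs need be neither convex nor smooth. Such equilibria always exist, and they generate exactly two reporting patterns in the states where the senders disagree. Monotonicity of the action is weaker than the restrictions on beliefs and tie-breaking maintained in both earlier papers.

This result contradicts the existence theorem of \citet{V23a}, restated as Proposition~1 of \citet{SV26}, because the receiver makes mistakes in an adversarial equilibrium. We show that adversarial equilibria never exist (Corollary~\ref{cor:none}). The proposed strategies leave the receiver indifferent along a curve of report pairs, but away from the curve she does not want to follow the rule assigned to her. Section~\ref{sec:AE} confirms this by a short calculation with quadratic costs.

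We then provide another competitive benchmark. If the receiver may randomize when indifferent, there is always a \emph{standoff equilibrium}, in which the senders make the same two conflicting claims throughout an interval of states. The receiver believes reports that agree, and her continuation value is continuous and monotone. She does strictly better than under the monopoly benchmark for every cost and bias of the second sender (Proposition~\ref{prop:standoff}). With convex costs, the standoff is the only monotone outcome with pure reports in which agreeing reports are believed (Proposition~\ref{prop:convex}).

Finally, we show that neither hypothesis of the main result can be dropped. Over all monotone equilibria with randomized decisions, the receiver loses at most twice as much as under monopoly, and the factor two is sharp (Proposition~\ref{prop:bounds}). For non-monotone decisions no such bound holds (Proposition~\ref{prop:nonmonotone}).

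\subsection{Related literature}

Proposition~\ref{prop:main} is a counterpart, for unverifiable reports, of the result of \citet{MR86} on competing disclosure. Communication with lying costs was developed for one sender by \citet{KOS07} and \citet{K09}. With two opposed senders and a continuum of actions, \citet{EF09} obtain a fully revealing equilibrium. In a model of costly disclosure, \citet{KLS26} show that a second sender can harm the decision maker.

The closest papers are \citet{SV26} and \citet{V23a}, whose model we use. The latter constructs a fully revealing equilibrium, which we reuse for existence. It also shows that, under monotone beliefs, the equilibria without mistakes are those in pure strategies, and that their off-path beliefs fail the unprejudiced-beliefs refinement of \citet{BR91}. What is new here is that there are no other equilibria with a monotone action. The monopoly benchmark comes from \citet{V23b}, and the standoff is a two-sided version of its pooling equilibrium.

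For a fixed state and decision rule, the senders play an all-pay contest, as \citet{V23a} observes. Our Lemma~\ref{lem:contest} adapts the usual arguments on gaps and atoms in such contests \citep{BKV96,S14} to a winning rule that may have jumps and flat pieces.

\section{Model}

\subsection{Common primitives}

The state $\theta\in\mathbb R$ has a density $f$ with full support. The receiver chooses $a^-$ or $a^+$. Action $a^-$ pays everyone zero. Action $a^+$ pays $u_r(\theta)$ to the receiver and $u_j(\theta)$ to sender $j\in\{1,2\}$. These functions are continuous and strictly increasing, with $u_r(0)=0$, $u_j(\tau_j)=0$, and $\tau_1<0<\tau_2$. We assume that $|u_r|f$ is integrable. The states in $(\tau_1,\tau_2)$, where the senders want different actions, are the \emph{conflict states}.

Each sender observes $\theta$. If sender $j$ reports $r\in\mathbb R$, he pays $k_j\Gamma_j(|r-\theta|)$, where $k_j>0$ and $\Gamma_j$ is continuous, strictly increasing, and unbounded, with $\Gamma_j(0)=0$. This covers every cost function that \citet{SV26} allow on the real line (Appendix~\ref{app:costs}). The environment is \emph{linear-quadratic} if $u_r(\theta)=\theta$, $u_j(\theta)=\theta-\tau_j$, and $\Gamma_j(d)=d^2$.

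We write $x$ for a report of sender~1 and $y$ for a report of sender~2. Relative to the senders' stakes, the costs are
\[
c_1(x,\theta)\coloneqq\frac{k_1\Gamma_1(|x-\theta|)}{u_1(\theta)}\quad(\theta>\tau_1),
\qquad
c_2(y,\theta)\coloneqq\frac{k_2\Gamma_2(|y-\theta|)}{-u_2(\theta)}\quad(\theta<\tau_2).
\]
The \emph{reaches} $\bar r_1(\theta)>\theta$ and $\underline r_2(\theta)<\theta$ are the reports at which $c_1$ and $c_2$, respectively, equal one. Both are continuous and strictly increasing in $\theta$. Put $\bar r\coloneqq\bar r_1(0)>0$ and $\underline r\coloneqq\underline r_2(0)<0$.

If $a^+$ is chosen with probability $q(\theta)$ in state $\theta$, the receiver's welfare falls short of its full-information level by the \emph{loss}
\[
\mathcal L\coloneqq\int_{-\infty}^0|u_r|\,q\,f\,d\theta+\int_0^\infty u_r\,(1-q)\,f\,d\theta .
\]

\subsection{The monopolistic environment}

Under monopoly only sender~1 reports. In each equilibrium of the family studied by \citet{SV26}, he pools an interval of states $(\ell,\bar r_1(\ell))$, with $\ell\le0$, at its upper endpoint and obtains $a^+$. Elsewhere he is truthful. The loss is $\int_\ell^0|u_r|f\,d\theta$. Their benchmark is the least informative member of the family. Its pool $(\ell^M,r^M)$, with $\tau_1<\ell^M<0<r^M$, is determined by
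\begin{equation}\label{eq:monopoly}
\int_{\ell^M}^{r^M}u_rf\,d\theta=0,\qquad c_1(r^M,\ell^M)=1 .
\end{equation}
The benchmark loss is $\mathcal L^M\coloneqq\int_{\ell^M}^0|u_r|f\,d\theta=\int_0^{r^M}u_rf\,d\theta>0$.

\subsection{The competitive environment}

Under competition the senders report simultaneously. Their reports $X$ and $Y$ may be random and are independent given $\theta$. A \emph{decision rule} is a Borel function $p:\mathbb R^2\to[0,1]$, where $p(x,y)$ is the probability of $a^+$.

\begin{definition}\label{def:eq}
Reporting strategies and a decision rule form an \emph{equilibrium} if each sender plays a best reply in almost every state and the rule maximizes the receiver's expected payoff given the strategies. The equilibrium is \emph{monotone} if $p$ is nondecreasing in each report. It is \emph{deterministic} if $p$ takes only the values $0$ and $1$.
\end{definition}

The word ``deterministic'' refers to the receiver alone, and ``almost every'' refers to the prior. Every perfect Bayesian equilibrium (PBE) is an equilibrium in this sense.

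In a PBE, let $V(x,y)$ be the posterior mean of $u_r$ after the reports $(x,y)$. Both \citet{V23a} and \citet{SV26} adopt the \emph{tie-breaking convention} that an indifferent receiver chooses $a^+$. They also require $V$ to be nondecreasing in each report, a condition called (wM). Together these give $p=\one\{V\ge0\}$, which is deterministic and monotone. An adversarial equilibrium is a PBE that satisfies both requirements and two further restrictions on $V$.

The map $(\theta,x,y)\mapsto(-\theta,-y,-x)$, combined with an exchange of the senders and of the actions, preserves the form of the model and Definition~\ref{def:eq}. Each statement below therefore has a \emph{mirror image}, which we use without separate proof.

\begin{lemma}\label{lem:basic}
In a monotone equilibrium, the following hold almost surely.
\begin{enumerate}
\item If $\theta>\tau_1$, then $\theta\le X\le\bar r_1(\theta)$, and if $\theta<\tau_1$, then $X\le\theta$. If $\theta<\tau_2$, then $\underline r_2(\theta)\le Y\le\theta$, and if $\theta>\tau_2$, then $Y\ge\theta$.
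\item On any given Borel set of report pairs that has probability zero in almost every positive state, the receiver chooses $a^-$. The same holds for negative states and $a^+$.
\item The receiver chooses $a^+$ when $Y\ge0$ and $a^-$ when $X\le0$.
\end{enumerate}
\end{lemma}

\section{Receiver welfare under competition}\label{sec:main}

Throughout this section, fix a deterministic monotone equilibrium. We first describe the senders' behavior in a single state. We then ask which decision rules remain optimal for the receiver given that behavior.

\subsection{The senders' contest}

Say that $x$ \emph{beats} $y$ if $p(x,y)=1$, and that $y$ \emph{beats} $x$ otherwise. The boundary of the rule is described by two nonincreasing functions with values in $[-\infty,\infty]$,
\[
\sigma(y)\coloneqq\inf\{x\mid x\text{ beats }y\},\qquad
\pi(x)\coloneqq\sup\{y\mid y\text{ beats }x\}.
\]
Thus $x$ beats $y$ if $x>\sigma(y)$, and only if $x\ge\sigma(y)$. Likewise, $y$ beats $x$ if $y<\pi(x)$, and only if $y\le\pi(x)$.

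In a conflict state $\theta$, let
\[
P_\theta(x)\coloneqq\Pr\nolimits_\theta(x\text{ beats }Y),\qquad Q_\theta(y)\coloneqq\Pr\nolimits_\theta(y\text{ beats }X).
\]
Sender~1 maximizes $P_\theta(x)-c_1(x,\theta)$, and sender~2 maximizes $Q_\theta(y)-c_2(y,\theta)$. Call the maxima $v_1(\theta)$ and $v_2(\theta)$. Both are nonnegative, because the truth is free. Their sum is at most one, because only one sender wins.

\begin{lemma}\label{lem:contest}
The following hold in almost every conflict state $\theta$.
\begin{enumerate}
\item Suppose that $\sigma(\theta)>\theta$ and that sender~1 lies with positive probability. Then sender~2 is truthful with positive probability, and almost every lie of sender~1 beats the report $\theta$.
\item Let $J\subset(\theta,\infty)$ be an open interval on which $\pi$ is finite, strictly decreasing, and below $\theta$. If $\Pr_\theta(X>x)>0$ for every $x\in J$, then $P_\theta(x)=v_1(\theta)+c_1(x,\theta)$ for every $x\in J$.
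\end{enumerate}
\end{lemma}

\subsection{The boundary of the decision rule}

By Lemma~\ref{lem:basic}, mistakes can occur only when $Y<0<X$. The relevant features of the rule are
\[
z_1\coloneqq\lim_{y\uparrow0}\sigma(y),\qquad z_2\coloneqq\lim_{x\downarrow0}\pi(x).
\]
The number $z_1$ is the claim that sender~1 needs to overturn a barely negative report, and $z_2$ plays the same role for sender~2. If $z_1\ge\bar r$, sender~1 cannot afford to win in any negative state. The next lemma rules out any smaller positive requirement.

\begin{lemma}\label{lem:boundary}
If $0\le z_1<\bar r$, then $\sigma$ is finite and strictly decreasing on some interval $(-\delta,0)$, and $z_1=0$.
\end{lemma}

The remaining case is a rule under which a small lie on either side can be overturned by a small lie on the other. This is the central step.

\begin{lemma}\label{lem:origin}
No deterministic monotone equilibrium has $z_1=z_2=0$.
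\end{lemma}

The reason is that each sender mixes so as to keep his \emph{opponent} indifferent. Sender~2 therefore makes a mild claim more often when sender~1's lies are more expensive, that is, when the state is lower. A mild negative claim is thus evidence for $a^-$, and a mild positive claim is evidence for $a^+$. The rule, however, tells the receiver to decide against whichever sender makes the milder claim. The proof shows that she cannot be willing to do so on both sides.

\subsection{Competition versus monopoly}

We can now state the main result.

\begin{proposition}\label{prop:main}
For all primitives, and in particular for all $k_1,k_2>0$:
\begin{enumerate}
\item Every deterministic monotone equilibrium has $\mathcal L=0$.
\item In every such equilibrium, one of the following two patterns describes the reports in almost all conflict states:
\begin{enumerate}[label=(\Alph*)]
\item $Y=\theta$, while $X=\theta$ if $\theta<0$ and $X=\max\{\theta,\bar r\}$ if $\theta\ge0$;
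\item $X=\theta$, while $Y=\min\{\theta,\underline r\}$ if $\theta<0$ and $Y=\theta$ if $\theta\ge0$.
\end{enumerate}
\item Each pattern arises in a deterministic monotone PBE that obeys the tie-breaking convention.
\end{enumerate}
\end{proposition}

The gain from competition over the monopoly benchmark is therefore $\mathcal L^M$, the largest possible, however cheaply the second sender can lie. The same competitive equilibrium strictly beats every monopoly equilibrium with a positive loss. In Corollary~4 of \citet{SV26}, by contrast, the required cost depends on the monopoly equilibrium.

\subsection{Implication for the adversarial equilibrium}\label{sec:AE}

\begin{corollary}\label{cor:none}
No PBE of the two-sender game satisfies both \textup{(wM)} and the tie-breaking convention. In particular, no adversarial equilibrium exists.
\end{corollary}

The selection criterion of \citet{SV26} includes (wM), so under their convention it selects nothing in the competitive game. Their analysis of monopoly is not affected.

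The adversarial outcome cannot be rescued by changing beliefs off the equilibrium path. Its rule chooses $a^+$ when $x\ge s(y)$, where the \emph{swing function} $s$ is continuous and strictly decreasing with $s(0)=0$. Hence $z_1=z_2=0$, and Lemma~\ref{lem:origin} excludes the rule without any assumption on beliefs.

Since this conclusion contradicts a published theorem, we give a direct check. Take a linear-quadratic environment with $f$ even, $k_1=k_2=k$, and $\tau_2=-\tau_1=\tau$. The proposed swing function is $s(y)=-y$. Fix small numbers $0<h<x$. Sender~2 reports in $(-h,0)$ only in states with $|\theta|<h$. In those states, sender~1's indifference makes the probability of such a report at least $k(h-\theta)^2/(\tau+\theta)$ if $\theta<0$, and at most that amount if $\theta>0$. Sender~2's indifference gives sender~1's report the density $2k(x+\theta)/(\tau-\theta)$ at $x$. These facts are \eqref{eq:indiff} and \eqref{eq:mild} in the Appendix.

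The posterior mean of $\theta$ given $X=x$ and $Y\in(-h,0)$ is therefore at most a positive multiple of
\[
\int_{-h}^h\frac{\theta\,(h-\theta)^2(x+\theta)}{\tau^2-\theta^2}f(\theta)\,d\theta
=\int_{-h}^h\frac{\theta^2\,(h^2+\theta^2-2hx)}{\tau^2-\theta^2}f(\theta)\,d\theta<0 .
\]
These reports are on the equilibrium path. The rule prescribes $a^+$ at all of them, and the receiver gains by switching to $a^-$.

\section{A receiver who randomizes}

In pattern~(A), the receiver chooses $a^-$ even if both senders report the same small positive state. Such off-path behavior led \citet{V23a} to look for other equilibria. By Proposition~\ref{prop:main}, any other monotone outcome requires the receiver to randomize. We now drop the tie-breaking convention and let her do so.

\subsection{The standoff equilibrium}

Consider an interval $(\ell^S,r^S)$, with $\tau_1<\ell^S<0<r^S<\tau_2$, such that
\begin{equation}\label{eq:standoff}
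\int_{\ell^S}^{r^S}u_rf\,d\theta=0,\qquad c_1(r^S,\ell^S)+c_2(\ell^S,r^S)=1 .
\end{equation}
In the \emph{standoff outcome}, the senders report $(r^S,\ell^S)$ inside this interval and the truth outside it. The receiver follows the truthful reports. After $(r^S,\ell^S)$ she chooses $a^+$ with probability $\rho\coloneqq c_1(r^S,\ell^S)$.

\begin{proposition}\label{prop:standoff}
For all primitives:
\begin{enumerate}
\item System \eqref{eq:standoff} has a unique solution. The standoff outcome arises in a monotone PBE with $V(x,y)=u_r(\operatorname{median}\{x,y,0\})$.
\item Its loss $\mathcal L^S=\int_0^{r^S}u_rf\,d\theta$ satisfies $\mathcal L^S<\mathcal L^M$.
\item The loss $\mathcal L^S$ is strictly decreasing in $k_2$. It tends to zero as $k_2\to\infty$, and to $\min\{\mathcal L^M,\int_0^{\tau_2}u_rf\,d\theta\}$ as $k_2\to0$.
\end{enumerate}
\end{proposition}

The ranking can be read from \eqref{eq:monopoly} and \eqref{eq:standoff}. A monopolist who joins the pool obtains his preferred action for sure. With two senders, the probability of winning is divided between them, so each is willing to lie less and the pool is shorter. For example, take the linear-quadratic environment with a standard normal prior and $k_1=k_2=\tau_2=-\tau_1=1$. Then $r^M=(\sqrt{17}-1)/8$ and $r^S=(\sqrt{33}-1)/16$, so the loss falls from about $0.029$ to about $0.017$.

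The standoff keeps much of the discipline proposed by \citet{SV26}. Condition (wM) holds, and $V$ is continuous, so the pooling pair receives no premium over nearby pairs. It gives up the tie-breaking convention and their requirement that $V$ respond strictly to conflicting reports.

\subsection{Selection under convex costs}

Say that \emph{agreeing reports are believed} if $p(r,r)=1$ for all $r>0$ and $p(r,r)=0$ for all $r<0$.

\begin{proposition}\label{prop:convex}
Let $\Gamma_1$ and $\Gamma_2$ be convex, and consider a monotone equilibrium in which the senders use pure strategies. Then $\mathcal L\le\mathcal L^S<\mathcal L^M$. If agreeing reports are believed, the outcome is almost surely the standoff outcome.
\end{proposition}

Within this class, the standoff is thus the receiver's worst equilibrium, and even it is better than the monopoly benchmark.

\subsection{Welfare bounds for all monotone equilibria}

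With general costs, randomization permits several pools whose states are interleaved. The next result gives the worst case.

\begin{proposition}\label{prop:bounds}
Every monotone equilibrium satisfies
\[
\mathcal L\le\min\Big\{2\mathcal L^M,\ \int_{\underline r}^0|u_r|f\,d\theta\Big\}.
\]
In particular, $\mathcal L<\mathcal L^M$ whenever $k_2>|u_2(0)|/\Gamma_2(|\ell^M|)$. The factor $2$ cannot be lowered, even in symmetric environments with pure reports.
\end{proposition}

A condition such as high misreporting costs is thus needed if the ranking is to cover every randomized monotone equilibrium. The threshold is explicit and applies to all of them at once.

\section{Non-monotone decision rules}

One may hope that Proposition~\ref{prop:main}, or at least the welfare ranking, holds in every PBE with a deterministic rule. It does not.

\begin{proposition}\label{prop:nonmonotone}
For every $N>0$, there is a linear-quadratic environment with a standard normal prior and a deterministic PBE, obeying the tie-breaking convention, in which $\mathcal L>N\mathcal L^M$.
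\end{proposition}

In the example, both senders use one particular pair of positive reports to signal a very low state. The same pair occasionally arises in positive states, where it causes a mistake. Monotonicity excludes codes of this kind.

\section{Conclusion}

If the receiver's action is a monotone function of the reports, an opposed second source removes all of her mistakes, however small its cost of lying. If she may randomize, the standoff equilibrium offers a benchmark with natural beliefs, and in it competition again helps at every cost. Either can replace the adversarial equilibrium, which does not exist.

We have not determined whether the inequality $\mathcal L<\mathcal L^M$ of Proposition~\ref{prop:convex} survives when costs are convex and the senders mix as well as the receiver. Nor have we treated total welfare, for which comparisons based on the adversarial equilibrium need to be redone.

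\appendix

\section{Proofs}

We discard a Borel null set of states that contains $\tau_1$, $0$, $\tau_2$, and the states in which some sender does not play a best reply. By full support, the remaining states have positive probability in every open interval. In each of them, almost every report that a sender uses is optimal. For a Borel set $B$ of report pairs, let
\[
\nu(B)\coloneqq\int u_r(\theta)\Pr\nolimits_\theta\big((X,Y)\in B\big)f(\theta)\,d\theta .
\]
The receiver's optimality gives $\nu(B)\ge0$ if $p=1$ on $B$, and $\nu(B)\le0$ if $p=0$ on $B$. It also gives $\nu(\{A\})=0$ at any pair $A$ with $0<p(A)<1$.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Let $\theta>\tau_1$. A report of sender~1 below $\theta$ is costly and induces $a^+$ no more often than the truth. A report above $\bar r_1(\theta)$ yields a negative payoff, whereas the truth yields at least zero. The other cases of (i) are alike. If (ii) failed on a set $B$, the receiver would gain strictly by switching to the indicated action on $B$. By (i), $Y<0$ in negative states and $X>0$ in positive states, so (iii) follows from (ii).
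\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contest}]
We first prove the following claim. \emph{Suppose that $\theta\le x_0<x<x_1$ and}
\[
\Pr\nolimits_\theta(x_0<X\le x_1)=0<\Pr\nolimits_\theta(X>x_1).
\]
\emph{Then $Y$ has an atom at some $y\le\theta$ that beats $x$, and no report in $(y,\theta]$ beats $x_0$.}

Choose optimal reports $\xi_1\ge\xi_2\ge\cdots$ of sender~1, all above $x_1$, with $\Pr_\theta(x_1<X<\xi_n)\to0$. To do so, consider the essential infimum of $X$ on $\{X>x_1\}$. Take every $\xi_n$ equal to it if it is an atom of $X$, and let $\xi_n$ decrease to it otherwise. Optimality of $\xi_n$ gives
\[
P_\theta(\xi_n)-P_\theta(x)\ge c_1(x_1,\theta)-c_1(x,\theta)>0 .
\]
The left side is the probability that $Y$ beats $x$ and loses to $\xi_n$. These events decrease in $n$. Hence the set $S$ of reports $y\le\theta$ that beat $x$ and lose to every $\xi_n$ has positive probability.

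Each report in $S$ beats every $X\le x_0$ and loses to almost every $X>x_0$. All reports in $S$ therefore win with the same probability $\Pr_\theta(X\le x_0)$. Their costs differ, so only one of them, say $y$, is optimal, and it is an atom. A report in $(y,\theta]$ that beat $x_0$ would win at least as often at a lower cost. This proves the claim.

(i) An optimal lie of sender~1 wins with positive probability. It thus beats some $y\le\theta$, so it beats $\theta$ and is at least $\sigma(\theta)$. Apply the claim with $x_0=\theta$ and $x_1\in(\theta,\sigma(\theta))$. The truthful report of sender~2 beats $x_0$, so $(y,\theta]$ is empty. The atom is therefore at $y=\theta$.

(ii) Suppose that $\Pr_\theta(x_0<X\le x_1)=0$ for some $x_0<x_1$ in $J$, and take $x\in(x_0,x_1)$. The claim gives $y\le\pi(x)<\pi(x_0)<\theta$. But every report in $(y,\pi(x_0))$ beats $x_0$, a contradiction. Optimal reports are therefore dense in $J$. The monotone function $P_\theta$ agrees with the continuous function $v_1(\theta)+c_1(\cdot,\theta)$ on a dense subset of the open interval $J$, and hence on all of it.
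\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
Since $z_1<\bar r$, there is $\delta\in(0,|\tau_1|)$ such that
\[
\theta<0\le\sigma(\theta)<\bar r_1(\theta)\qquad\text{for }\theta\in(-\delta,0).
\]
Sender~1 lies with positive probability in such a state. Otherwise sender~2 would win with the truth and would report it, and sender~1 would gain from a report in $(\sigma(\theta),\bar r_1(\theta))$. Lemma~\ref{lem:contest}(i) now gives
\begin{equation}\label{eq:overruled}
\Pr\nolimits_\theta(Y=\theta\text{ and }a^+\text{ is chosen})>0\qquad\text{for almost every }\theta\in(-\delta,0).
\end{equation}

Suppose that $\sigma$ equals a constant $x^\circ$ on an open interval $I\subset(-\delta,0)$. Since $p(x^\circ,\cdot)$ jumps at most once, we may shrink $I$ so that $p(x^\circ,\cdot)$ is also constant on it. All reports in $I$ then beat the same reports of sender~1. In a positive state none of them is optimal, because a higher one is cheaper. By Lemma~\ref{lem:basic}(ii), the receiver almost surely chooses $a^-$ when $Y\in I$. This contradicts \eqref{eq:overruled}. Thus $\sigma$ is strictly decreasing on $(-\delta,0)$.

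It follows that $\sigma(y)>z_1$ for every $y<0$. So every negative $y$ beats every $x\le z_1$. Suppose that $z_1>0$. In a negative conflict state, a report $x\in(0,z_1]$ is a lie that never wins, and in a state below $\tau_1$ we have $X<0$. The pairs in $(0,z_1]\times(-\infty,0)$ are therefore not sent in negative states, yet they induce $a^-$. By Lemma~\ref{lem:basic}(ii),
\begin{equation}\label{eq:product}
\Pr\nolimits_\theta(X\le z_1)\,\Pr\nolimits_\theta(Y<0)=0
\end{equation}
in almost every positive state. Choose a state $\theta\in(0,\min\{z_1,\tau_2\})$ with $\underline r_2(\theta)<0$ in which \eqref{eq:product} and Lemma~\ref{lem:basic}(iii) hold.

Suppose first that $\Pr_\theta(Y<0)=0$. Then sender~2 always loses, so he is truthful and $v_2(\theta)=0$. Since $\max\{\theta,\sigma(\theta)\}\le z_1$, no report above $z_1$ is optimal for sender~1. Sender~2 can then win for sure, and gain, with a report in $(\underline r_2(\theta),0)$. This is a contradiction.

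Suppose next that $\Pr_\theta(Y<0)>0$. Then $\Pr_\theta(Y\le-\eta)>0$ for some $\eta\in(0,\delta)$. On $(-\eta,0)$ the function $\sigma$ is finite, strictly decreasing, and above $\theta$. The mirror image of Lemma~\ref{lem:contest}(ii) gives, for $y\in(-\eta,0)$,
\[
\Pr\nolimits_\theta\big(X\le\sigma(y)\big)\ge Q_\theta(y)=v_2(\theta)+c_2(y,\theta)\ge c_2(0,\theta)>0 .
\]
Letting $y\uparrow0$ yields $\Pr_\theta(X\le z_1)>0$, contrary to \eqref{eq:product}. Hence $z_1=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:origin}]
Suppose that $z_1=z_2=0$. By Lemma~\ref{lem:boundary} and its mirror image, there is $\delta>0$ such that $\sigma$ is finite, positive, and strictly decreasing on $(-\delta,0)$, and $\pi$ is finite, negative, and strictly decreasing on $(0,\delta)$. For $x\in(0,\delta)$, strict monotonicity shows that the report $\pi(x)$ beats every $x'<x$ and loses to every $x'>x$. Thus $\sigma(\pi(x))=x$. Likewise, $\pi(\sigma(y))=y$ for $y\in(-\delta,0)$.

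\medskip\noindent\textbf{Step 1: strategies near the origin.}
Choose $H\in(0,\delta)$ so small that $\pi(H)>-\delta$, that $[\pi(H),H]\subset(\tau_1,\tau_2)$, and that
\begin{equation}\label{eq:cheap}
c_1(H,\theta)+c_2(\pi(H),\theta)<1\qquad\text{for }\theta\in[\pi(H),H].
\end{equation}
For a state $\theta\in(\pi(H),H)$, let $(e_1,e_2)$ be $(\theta,\pi(\theta))$ if $\theta>0$ and $(\sigma(\theta),\theta)$ if $\theta<0$. In both cases $0<e_1<H$, $\pi(e_1)=e_2$, and $e_2\le\theta\le e_1$.

We show that $\Pr_\theta(X>x)>0$ for each $x\in(e_1,H)$. If not, every report below $\pi(x)$ wins for sure. Then $v_2(\theta)\ge1-c_2(\pi(H),\theta)$. Moreover, no report below $\pi(x)$ is optimal, since a slightly higher one also wins and is cheaper. So $Y\ge\pi(x)>\pi(H)$, the report $H$ wins for sure, and $v_1(\theta)\ge1-c_1(H,\theta)$. By \eqref{eq:cheap}, $v_1(\theta)+v_2(\theta)>1$, which is impossible. In the same way, $\Pr_\theta(Y<y)>0$ for each $y\in(\pi(H),e_2)$. Lemma~\ref{lem:contest}(ii) and its mirror image now give
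\begin{equation}\label{eq:indiff}
P_\theta=v_1(\theta)+c_1(\cdot,\theta)\ \text{ on }(e_1,H),\qquad
Q_\theta=v_2(\theta)+c_2(\cdot,\theta)\ \text{ on }(\pi(H),e_2).
\end{equation}

\medskip\noindent\textbf{Step 2: two constraints on the receiver.}
Fix $0<x_0<x_1<H$ and $\pi(H)<y_1<y_0<0$. Let $h>0$ be so small that $h<x_0$ and $h'\coloneqq\pi(h)>y_0$. For $\theta\in(h',h)$ we have $e_1<h$ and $e_2>h'$, so \eqref{eq:indiff} applies at $h,x_0,x_1$ and at $h',y_0,y_1$.

Let $D\coloneqq\{y<0\mid h\text{ beats }y\}$, so that $(h',0)\subset D\subset[h',0)$. We claim that
\begin{equation}\label{eq:mild}
\Pr\nolimits_\theta(Y\in D)\
\begin{cases}
=0&\text{if }\theta<h'\text{ or }\theta>h,\\
\ge c_1(h,\theta)&\text{if }h'<\theta<0,\\
\le c_1(h,\theta)&\text{if }0<\theta<h.
\end{cases}
\end{equation}
If $\theta<h'$, then $Y\le\theta<h'$. If $\theta>h$, then $X>h$, so a report in $D$ is a lie that induces $a^+$ for sure, just as the truth does. It is therefore not used. If $h'<\theta<0$, then $Y<0$, and the probability equals $P_\theta(h)=v_1(\theta)+c_1(h,\theta)$.

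Finally, let $0<\theta<h$. Then $\pi(\theta)<\theta$, and sender~2 lies with positive probability by Step~1. By the mirror image of Lemma~\ref{lem:contest}(i), the truth is optimal for sender~1, so $v_1(\theta)=P_\theta(\theta)$, and almost every negative report of sender~2 beats $\theta$. Hence $\Pr_\theta(Y\in D)\le P_\theta(h)-P_\theta(\theta)=c_1(h,\theta)$. This proves \eqref{eq:mild}.

Let $E$ be the set of reports of sender~1 that beat $y_0$ and lose to $y_1$. Every report in $D$ exceeds $y_0$, so $p=1$ on $E\times D$ and $\nu(E\times D)\ge0$. For $\theta\in(h',h)$, \eqref{eq:indiff} gives
\[
\Pr\nolimits_\theta(X\in E)=Q_\theta(y_1)-Q_\theta(y_0)=c_2(y_1,\theta)-c_2(y_0,\theta).
\]
Since $u_r(\theta)$ has the sign of $\theta$, independence and \eqref{eq:mild} yield the first inequality in
\begin{equation}\label{eq:two}
\int_{h'}^hu_r\,w^+f\,d\theta\ \ge\ 0\ \ge\ \int_{h'}^hu_r\,w^-f\,d\theta,
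\end{equation}
where
\[
w^+(\theta)\coloneqq c_1(h,\theta)\big[c_2(y_1,\theta)-c_2(y_0,\theta)\big],\qquad
w^-(\theta)\coloneqq c_2(h',\theta)\big[c_1(x_1,\theta)-c_1(x_0,\theta)\big].
\]
The second inequality is the mirror image of the first, because $\sigma(h')=h$. Both weights are positive on $(h',h)$.

\medskip\noindent\textbf{Step 3: the constraints are incompatible.}
The stakes and the cost parameters cancel in the ratio
\[
\Lambda(\theta)\coloneqq\frac{w^+(\theta)}{w^-(\theta)}
=\frac{\Gamma_1(h-\theta)}{\Gamma_2(\theta-h')}\,R(\theta),
\qquad
R(\theta)\coloneqq\frac{\Gamma_2(\theta-y_1)-\Gamma_2(\theta-y_0)}{\Gamma_1(x_1-\theta)-\Gamma_1(x_0-\theta)} .
\]
Monotone functions are differentiable almost everywhere. We may therefore choose the four reports in Step~2 so that $\Gamma_1$ is differentiable at $x_0$ and $x_1$, and $\Gamma_2$ at $-y_0$ and $-y_1$. Then $\log R$ is differentiable at zero. So there are $K,\eta>0$, independent of $h$, with
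\begin{equation}\label{eq:R}
|\log R(\theta)-\log R(0)|\le K|\theta|\qquad\text{for }|\theta|\le\eta .
\end{equation}

Next, there are arbitrarily small $h>0$ such that
\begin{equation}\label{eq:steep}
|\log\Gamma_1(d)-\log\Gamma_1(h)|\ge K|d-h|\qquad\text{for all }d\in(0,1].
\end{equation}
To see this, let $\gamma:(-\infty,\log\Gamma_1(1)]\to(0,1]$ be the inverse of $\log\Gamma_1$. Its Stieltjes measure $\mu$ is atomless and has total mass one. By the Hardy--Littlewood maximal inequality \citep[Theorem~7.4]{R87}, the set of $t$ for which $\mu((t-a,t+a))>a/K$ for some $a>0$ has Lebesgue measure at most $6K$. There are thus arbitrarily negative $t$ outside this set. For such a $t$ we have $|\gamma(t')-\gamma(t)|\le|t'-t|/K$ for all $t'$ in the domain of $\gamma$. This is \eqref{eq:steep} with $h=\gamma(t)$.

Choose such an $h$ small enough for Step~2 and with $h-h'\le\min\{\eta,1\}$. By \eqref{eq:R} and \eqref{eq:steep}, the product $\Gamma_1(h-\theta)R(\theta)$ is at most its value at zero for $\theta\in(0,h)$, and at least that value for $\theta\in(h',0)$. The denominator $\Gamma_2(\theta-h')$ is strictly increasing in $\theta$. Hence $u_r(\theta)[\Lambda(\theta)-\Lambda(0)]<0$ for every nonzero $\theta\in(h',h)$, and
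\[
\int_{h'}^hu_r\,w^+f\,d\theta<\Lambda(0)\int_{h'}^hu_r\,w^-f\,d\theta .
\]
This contradicts \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
If $z_1<0$, some $x<0$ beats some $y<0$, so $z_2\le y<0$. Likewise, $z_2>0$ implies $z_1>0$. With Lemma~\ref{lem:origin}, this shows that $z_1>0$ or $z_2<0$. We treat $z_1>0$ and obtain pattern~(A). The other case is its mirror image and gives~(B). By Lemma~\ref{lem:boundary}, $z_1\ge\bar r$.

(i) In a negative conflict state, $X\le\bar r_1(\theta)<z_1\le\sigma(y)$ for all $y<0$. Sender~1 therefore loses for sure and is truthful. Sender~2 wins with the truth and is truthful too. In states below $\tau_1$ we have $X\le\theta$. Thus $X<0$ in negative states and $X>0$ in positive states. By Lemma~\ref{lem:basic}(ii), $\mathcal L=0$.

(ii) By (i), sender~2 loses for sure in almost every positive conflict state, so $Y=\theta$. Sender~1 uses the cheapest report that beats $\theta$, so $X=\max\{\theta,\sigma(\theta)\}$. Since sender~2 has no profitable deviation,
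\begin{equation}\label{eq:block}
\max\{\theta,\sigma(\theta)\}\ge\sigma(y)\qquad\text{for all }y>\underline r_2(\theta).
\end{equation}
For small $\theta>0$ we have $\underline r_2(\theta)<0$, and hence $z_1\le X\le\bar r_1(\theta)$. Letting $\theta\downarrow0$ gives $z_1=\bar r$. In particular, $\sigma\le\bar r$ on $(0,\infty)$.

Let $\theta^\circ\coloneqq\sup\{y\mid\sigma(y)\ge\bar r\}\ge0$, and suppose that $\theta^\circ<\min\{\bar r,\tau_2\}$. States $\theta$ slightly above $\theta^\circ$ then satisfy $\underline r_2(\theta)<\theta^\circ$ and $\max\{\theta,\sigma(\theta)\}<\bar r$. This contradicts \eqref{eq:block}. So $\sigma=\bar r$ on $(0,\min\{\bar r,\tau_2\})$, and $X=\max\{\theta,\bar r\}$.

(iii) The construction is that of \citet{V23a}. Use pattern~(A) in all states, together with the rule $p=\one\{x\ge\bar r\}$. Sender~2 cannot affect the action. In a state $\theta<\bar r$, sender~1 is willing to report $\bar r$ exactly when $\theta\ge0$. On-path reports reveal the state. Off the path, let the receiver believe that $\theta=1$ where $p=1$ and that $\theta=-1$ where $p=0$. Pattern~(B) is supported in the same way by $p=\one\{y>\underline r\}$.
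\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:none}]
Such a PBE is deterministic and monotone, so it has pattern~(A) or~(B). In either case a report $X\in(\tau_1,0)$ identifies the state.

Under~(A), Bayes' rule gives $V(\theta,\theta)=u_r(\theta)$ for almost every $\theta\in(\tau_1,0)$. Letting $\theta\uparrow0$ and using (wM), we obtain $V(0,0)\ge0$. By (wM) and the convention, $p(\theta,\theta)=1$ for all $\theta>0$. Sender~1 then has no reason to lie in the small positive states, contrary to~(A).

Under~(B), $V(\theta,\underline r)=u_r(\theta)$ for almost every $\theta$ slightly below zero. Hence $V(0,\underline r)\ge0$ and $p(0,\underline r)=1$. In states slightly below zero, sender~1 then gains by reporting $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:standoff}]
Let $\bar m\coloneqq\min\{\int_{\tau_1}^0|u_r|f\,d\theta,\int_0^{\tau_2}u_rf\,d\theta\}$. For $m\in[0,\bar m)$, define $\ell(m)\le0\le r(m)$ by
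\[
\int_{\ell(m)}^0|u_r|f\,d\theta=m=\int_0^{r(m)}u_rf\,d\theta .
\]
By full support, both endpoints move continuously and strictly outward as $m$ increases. Hence
\[
\Psi_1(m)\coloneqq c_1(r(m),\ell(m)),\qquad\Psi_2(m)\coloneqq c_2(\ell(m),r(m))
\]
are continuous, strictly increasing, and zero at $m=0$. Their sum diverges as $m\uparrow\bar m$, because one sender's stake vanishes. So $\Psi_1+\Psi_2=1$ has a unique root $m^S$, which gives the unique solution of \eqref{eq:standoff}. The loss of the standoff outcome is $\rho m^S+(1-\rho)m^S=m^S$.

By \eqref{eq:monopoly}, $\Psi_1(m)<1$ if and only if $m<\mathcal L^M$. Since $\Psi_1(m^S)<1$, this proves (ii). The function $\Psi_2$ is proportional to $k_2$, and $\Psi_1$ does not depend on $k_2$. Hence $m^S$ is strictly decreasing in $k_2$ and tends to zero as $k_2\to\infty$. As $k_2\to0$, it tends to $\sup\{m<\bar m\mid\Psi_1(m)<1\}=\min\{\mathcal L^M,\bar m\}$. This gives (iii), because $\ell^M>\tau_1$.

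It remains to support the outcome. Consider the monotone rule
\[
p(x,y)=
\begin{cases}
0&\text{if }x<0,\\
\rho\,\one\{x\ge r^S\}+(1-\rho)\one\{y>\ell^S\}&\text{if }y\le0\le x,\\
1&\text{if }x\ge0\text{ and }y>0.
\end{cases}
\]
At $(r^S,\ell^S)$, let the belief be the prior conditioned on $(\ell^S,r^S)$. At every other pair, let it be the point mass at $\operatorname{median}\{x,y,0\}$. These beliefs obey Bayes' rule and give the stated $V$. We have $V>0$ only if $x,y>0$, and $V<0$ only if $x,y<0$. The rule is therefore optimal at every pair.

If $\theta<r^S$, sender~2's report is at most $\ell^S$, so sender~1 obtains $a^+$ with probability $\rho\,\one\{x\ge r^S\}$. He strictly prefers $r^S$ to the truth exactly when $\theta>\tau_1$ and $c_1(r^S,\theta)<\rho$, that is, when $\theta>\ell^S$. If $\theta\ge r^S$, he obtains $a^+$ for free. Similarly, if $\theta>\ell^S$, sender~2 obtains $a^-$ with probability $(1-\rho)\one\{y\le\ell^S\}$. Since $1-\rho=c_2(\ell^S,r^S)$, he strictly prefers $\ell^S$ to the truth exactly when $\theta<r^S$. If $\theta\le\ell^S$, he obtains $a^-$ for free.
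\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Suppose that a pair $A=(x_A,y_A)$ is sent in states $\theta^-<0<\theta^+$. By Lemma~\ref{lem:basic}(i), both are conflict states and $y_A\le\theta^-<\theta^+\le x_A$. We show that every state $\theta\in(\theta^-,\theta^+)$ sends $A$.

For $x<x'$, the difference $c_1(x',t)-c_1(x,t)$ is strictly decreasing in $t\in(\tau_1,x]$. Indeed, its numerator is positive and nonincreasing by convexity, and its denominator is positive and strictly increasing. Sender~1's incentives at $\theta^+$ and at $\theta^-$ therefore give, respectively,
\begin{align*}
p(x,y_A)-p(A)&\le c_1(x,\theta^+)-c_1(x_A,\theta^+)<c_1(x,\theta)-c_1(x_A,\theta)&&\text{for }x>x_A,\\
p(x,y_A)-p(A)&\le c_1(x,\theta^-)-c_1(x_A,\theta^-)<c_1(x,\theta)-c_1(x_A,\theta)&&\text{for }\theta\le x<x_A.
\end{align*}
So $x_A$ is the unique best reply to $y_A$ in state $\theta$. By the mirror argument, $y_A$ is the unique best reply to $x_A$. In state $\theta$, sender~1 maximizes and sender~2 minimizes $\Phi(x,y)\coloneqq p(x,y)-c_1(x,\theta)+c_2(y,\theta)$. If $(x,y)$ is the pair sent in that state, then
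\[
\Phi(x,y)\ge\Phi(x_A,y)\ge\Phi(A)\ge\Phi(x,y_A)\ge\Phi(x,y).
\]
All these terms are equal, so $(x,y)=A$.

It follows that at most one pair $A$ is sent in states of both signs. The states that send it, which we call the pool, form an interval with endpoints $a<0<b$. Outside the pool the reports reveal the sign of the state, so there is almost surely no mistake, by Lemma~\ref{lem:basic}(ii).\footnote{The pairs sent in positive states outside the pool and the pairs sent in negative states form disjoint analytic sets. By Lusin's separation theorem, a Borel set separates them. The same holds with the signs reversed.} If there is no pool, then $\mathcal L=0$.

If there is a pool, each sender must do at least as well in it as by telling the truth. So $c_1(x_A,\theta)\le p(A)$ and $c_2(y_A,\theta)\le1-p(A)$ throughout the pool. Passing to the endpoints gives $\tau_1<a$, $b<\tau_2$, and
\begin{equation}\label{eq:IR}
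0<c_1(b,a)\le c_1(x_A,a)\le p(A),\qquad 0<c_2(a,b)\le c_2(y_A,b)\le1-p(A).
\end{equation}
Thus $0<p(A)<1$, and so $\int_a^bu_rf\,d\theta=0$. In the notation of the previous proof, $(a,b)=(\ell(m),r(m))$ with $m=\mathcal L$. By \eqref{eq:IR}, $\Psi_1(m)+\Psi_2(m)\le1$, so $\mathcal L\le\mathcal L^S$.

Now suppose that agreeing reports are believed. In almost every conflict state outside the pool, one sender loses for sure and is truthful. The other then wins with the truth and is truthful too. Outside the conflict states, Lemma~\ref{lem:basic}(i) and monotonicity show that the truth secures each sender's preferred action, so both are again truthful.

If there were no pool, sender~1's incentives in a state $\theta<0$ and sender~2's in a state $\theta'>0$, both near zero, would give $p(\theta',\theta)\le c_1(\theta',\theta)$ and $1-p(\theta',\theta)\le c_2(\theta,\theta')$. This is impossible, since both costs are near zero. So there is a pool. Take states $\theta<b<\theta'$ near $b$. Sender~1 does not gain from reporting $\theta'$ in state $\theta$, and sender~2 does not gain from reporting $y_A$ in state $\theta'$. Hence
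\[
p(A)-c_1(x_A,\theta)+c_1(\theta',\theta)\ \ge\ p(\theta',y_A)\ \ge\ 1-c_2(y_A,\theta').
\]
Letting $\theta,\theta'\to b$ gives $c_2(y_A,b)\ge1-p(A)+c_1(x_A,b)$. With \eqref{eq:IR}, this forces $x_A=b$ and $c_2(y_A,b)=1-p(A)$. The mirror argument gives $y_A=a$ and $c_1(x_A,a)=p(A)$. So $(a,b)$ solves \eqref{eq:standoff}, and $p(A)=\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
By Lemma~\ref{lem:basic}(i), the rule $\one\{x\ge r^M\}$ errs against the equilibrium reports only in the states in $[\ell^M,r^M]$. The rule $\one\{y>\underline r\}$ errs only in the states in $[\underline r,0]$. The equilibrium rule does at least as well as either, which gives the bound. The stated condition on $k_2$ is equivalent to $\underline r>\ell^M$.

For sharpness, let $u_r(\theta)=\theta$, $u_1(\theta)=1+\varepsilon\theta$, and $u_2(\theta)=-1+\varepsilon\theta$, with $\varepsilon>0$ small. Put $m\coloneqq6\varepsilon+4/(1+2\varepsilon)$. Give both senders the cost $k\Gamma$, where $\Gamma(d)=d$ on $[0,4]$,
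\[
\Gamma(6-\theta)=2-\theta+u_1(\theta)\big[m+\varepsilon(\theta-\theta^3)\big]\quad\text{for }\theta\in[-2,2],
\]
and $\Gamma(d)=\Gamma(8)+20(d-8)$ for $d\ge8$. The choice of $m$ makes $\Gamma$ continuous at $4$. For small $\varepsilon$, its slope on $(4,8)$ lies in $(1/2,2)$. Put $\rho_1\coloneqq k\Gamma(8)/u_1(-6)$ and $\rho_2\coloneqq km$, and choose $k$ so that $\rho_1+\rho_2=1/2$. Then $k\to1/24$ as $\varepsilon\to0$. Consider the monotone rule
\[
p(x,y)=\rho_1\one\{x\ge2\}+\rho_2\one\{x\ge6\}+\rho_1\one\{y>-2\}+\rho_2\one\{y>-6\}.
\]

The rule is additive, so sender~1's best reply does not depend on sender~2's report. It is the truth, $2$, or $6$, and it is the truth if $\theta\le\tau_1$ or $\theta\ge6$. For $\theta\in(\tau_1,2)$, he prefers $2$ to the truth exactly when $c_1(2,\theta)<\rho_1$, that is, when $\theta>-6$. He prefers $6$ to $2$ exactly when $\Delta(\theta)\coloneqq c_1(6,\theta)-c_1(2,\theta)<\rho_2$. On $[-2,2]$ we have
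\[
\Delta(\theta)=\rho_2+k\varepsilon(\theta-\theta^3).
\]
On $(\tau_1,-2]$ the function $\Delta$ is decreasing, because $20$ is the largest slope of $\Gamma$. So $\Delta>\rho_2$ there. For $\theta\in[2,6)$, we have $c_1(6,\theta)\le\Delta(2)<\rho_2$.

Sender~1 therefore reports $2$ on $(-6,-1)\cup(0,1)$, reports $6$ on $(-1,0)\cup(1,6)$, and is truthful when $|\theta|>6$. Sender~2's best reply is the mirror image. The pair $(2,-6)$ is thus sent on $(-6,-1)\cup(0,1)$, and the pair $(6,-2)$ on $(-1,0)\cup(1,6)$. When $|\theta|>6$, the reports are truthful and the action is correct.

Let $f$ be even, with full support and $\int_0^1\theta f\,d\theta=\int_1^6\theta f\,d\theta\eqqcolon I$. The receiver is indifferent at both pooling pairs, so this is an equilibrium, and $\mathcal L=2I$. Under monopoly, symmetry gives $\ell^M=-r^M$. Since $c_1(5,-5)\to48/24>1$ as $\varepsilon\to0$, we have $r^M<5$ for small $\varepsilon$. Hence $\mathcal L^M\le I+\int_1^5\theta f\,d\theta$. Choosing $f$ so that the last integral is small relative to $I$ brings $\mathcal L/\mathcal L^M$ arbitrarily close to $2$.
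\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonmonotone}]
Let $f$ be the standard normal density, $k_1=k_2=1/10$, $\tau_2=3$, and $\tau_1\in(-1/40,0)$. Then $\bar r=\sqrt{10|\tau_1|}<1/2$. Put $S\coloneqq[\bar r,1/2]\cup[3/2,\infty)$, and let $n(\theta)$ be the point of $S$ nearest to $\theta$, with $n(1)=1/2$. The receiver chooses $a^+$ if $x\in S$, or if exactly one of the equalities $x=1$ and $y=2$ holds. Otherwise she chooses $a^-$. In particular, $p(1,2)=0$. We specify and check the reports in four groups of states.

\begin{enumerate}
\item If $\theta\in[-3,-2]$, the senders report $(1,2)$. Both prefer $a^-$, and any unilateral deviation induces $a^+$. Sender~1 pays at most $1.6$ and has a stake above $1.9$. Sender~2 pays at most $2.5$ and has a stake of at least $5$.

\item In the other negative states, both are truthful and $a^-$ is chosen. Sender~1 can change the action only with a report of at least $\bar r$, which does not pay.

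\item If $\theta\ge0$ and $|\theta-1|\ge1/4$, the reports are $(n(\theta),\theta)$. Sender~2 cannot change the action. The report $n(\theta)$ is a cheapest winning report for sender~1, and $c_1(n(\theta),\theta)\le1$.

\item If $|\theta-1|<1/4$, put
\[
\alpha(\theta)\coloneqq c_2(2,\theta)\in(0,\tfrac1{10}),\qquad
\beta(\theta)\coloneqq c_1(n(\theta),\theta)-c_1(1,\theta).
\]
Here $0<\beta(\theta)\le c_1(n(\theta),\theta)\le1/30$. Sender~1 reports $1$ with probability $\alpha(\theta)$ and $n(\theta)$ otherwise. Sender~2 reports $2$ with probability $\beta(\theta)$ and the truth otherwise. Relative to his stake, sender~1 obtains $1-c_1(n(\theta),\theta)\ge29/30$ from either of his reports. Other reports in $S$ give no more, and the remaining reports give at most $\beta(\theta)$. Sender~2 obtains zero from either of his reports, and no other report ever wins.
\end{enumerate}

Every on-path pair other than $(1,2)$ is sent only in negative states or only in nonnegative states, and it receives the correct action. At $(1,2)$,
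\[
\nu(\{(1,2)\})=-\int_2^3\theta f\,d\theta+\int_{3/4}^{5/4}\theta\,\alpha\beta f\,d\theta<-0.04+\frac{0.4}{300}<0,
\]
so $a^-$ is strictly optimal. Off the path, let the receiver believe that $\theta=1$ where $p=1$ and that $\theta=-1$ where $p=0$. This is a PBE that obeys the convention.

Its loss is $\int_{3/4}^{5/4}\theta\,\alpha\beta f\,d\theta>0$. As $\tau_1\uparrow0$, the function $\alpha$ is unchanged and $\beta$ increases, so the loss stays bounded away from zero. Meanwhile $\mathcal L^M\le\int_{\tau_1}^0|\theta|f\,d\theta\to0$.
\end{proof}

\section{Supplementary material: distance costs}\label{app:costs}

\citet{V23a} and \citet{SV26} write misreporting costs as $k_jC_j(r,\theta)$. On the real line, their assumptions force $C_j$ to depend on $|r-\theta|$ alone, so our formulation loses no generality.

\begin{lemma}
Let $C:\mathbb R^2\to\mathbb R$ be continuous. Suppose that $C(r,\theta)>C(r',\theta)$ whenever $|r-\theta|>|r'-\theta|$, and that $C(r,\theta)>C(r,\theta')$ whenever $|r-\theta|>|r-\theta'|$. Then $C(r,\theta)=\Gamma(|r-\theta|)$ for a continuous and strictly increasing function $\Gamma$.
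\end{lemma}

\begin{proof}
By continuity and the first condition, $C(\theta+d,\theta)=C(\theta-d,\theta)$ for $d\ge0$. Call this value $G(\theta,d)$. It is continuous, and strictly increasing in $d$. The second condition gives $G(r-d,d)=G(r+d,d)$ in the same way, so $G(\cdot,d)$ has period $2d$. Let $d'>d>0$ with $d'/d$ irrational. For all integers $m$ and $n$,
\[
G(\theta+2nd+2md',d')=G(\theta+2nd,d')>G(\theta+2nd,d)=G(\theta,d).
\]
The numbers $2nd+2md'$ are dense in $\mathbb R$, so $G(\theta',d')\ge G(\theta,d)$ for all $\theta$ and $\theta'$. Letting $d'\downarrow d$ shows that $G(\cdot,d)$ is constant. The case $d=0$ follows by continuity.
\end{proof}

\end{document}
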